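# The optimal stable share ratio is ln N − Θ((ln ln N)²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a matching market with ties, different workers prefer different stable matchings. Lin, Mauras, Merlis and Perchet asked what fraction of her best stable utility a lottery over matchings can guarantee to every worker. For $N$ workers, they placed the worst-case ratio between $(\frac12-o(1))\log_2N$ and $\log_2N+O(1)$. We show that neither constant is correct: the ratio is $\ln N-\Theta((\ln\ln N)^2)$. Requiring internal stability does not change the worst case, and a strategyproof polynomial-time mechanism attains the optimal leading term. We also show that the maximum number of houses appearing in Pareto optimal allocations to $m$ applicants is $m\ln m-\Theta(m(\ln\ln m)^2)$.

## 1. Introduction

### Model

We use the model of [1]. There are $N$ workers and finitely many jobs. Job $a$ has a strict priority order $\succ_a$ on workers and prefers any worker to being unmatched. Worker $w$ has utility $U(w,a)\in[0,1]$ for job $a$, with ties allowed. She has utility $0$ when unmatched and refuses jobs of utility $0$.

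A pair $(w,a)$ *blocks* a matching $\mu$ if $w\succ_a\mu(a)$ and $U(w,a)>U(w,\mu(w))$. A matching is *stable* if no pair blocks it. It is *internally stable* if no pair consisting of a matched worker and a matched job blocks it. The *optimal stable share* of $w$ is
$$U^*(w)=\max_{\mu\text{ stable}}U(w,\mu(w)).$$
The *OSS-ratio* of an instance for a class $\mathcal C$ of matchings is
$$R_{\mathcal C}=\min_{\mathcal D\in\Delta(\mathcal C)}\ \max_{w:\,U^*(w)>0}\ \frac{U^*(w)}{\mathbb E_{\mu\sim\mathcal D}\,U(w,\mu(w))}.$$
Write $\mathcal M$ for the class of all matchings and $\mathcal I$ for the internally stable ones, so that $R_{\mathcal M}\le R_{\mathcal I}$.

### Previous results

Lin, Mauras, Merlis and Perchet [1] proved $R_{\mathcal I}\le\lfloor\log_2N\rfloor+2$ with a strategyproof polynomial-time algorithm, and noted that the $2$ can be replaced by $1$. They also constructed instances with $N=(k+2)2^{k-1}$ and $R_{\mathcal M}\ge k/2+1$. These bounds are about $1.44\ln N$ and $0.72\ln N$. I know of no later improvement to either.

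A related question arises in house allocation. Let $f(m)$ be the maximum, over strict preference profiles of $m$ applicants, of the number of houses used by at least one Pareto optimal matching. Henze, Jaume and Keszegh [3] showed that $f(m)\ge\frac m2\log_2(4m)$ when $m$ is a power of two. Asinowski, Keszegh and Miltzow [2] proved
$$f(m)\le\sum_{i=1}^m\lfloor m/i\rfloor\le m(1+\ln m).$$
Through the reductions in Sections 2 and 6, their theorem would give $R_{\mathcal I}\le\ln N-\ln\ln N+O(1)$. Our upper bound is asymptotically stronger than this consequence too.

### New results

**Theorem 1.** For every $N$, the maxima of $R_{\mathcal M}$ and $R_{\mathcal I}$ over instances with $N$ workers are the same number $r(N)$. There are absolute constants $c_1,c_2>0$ such that, for all sufficiently large $N$,
$$\ln N-c_1(\ln\ln N)^2\ \le\ r(N)\ \le\ \ln N-c_2(\ln\ln N)^2 .$$
The lower bound holds with $0/1$ utilities and a priority order common to all jobs.

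As in [1], a mechanism is *strategyproof* if no worker can increase her expected utility by misreporting.

**Theorem 2.** Each of the following ratios is achieved on every instance, using only internally stable matchings:

- **(a)** $r(N)$, by a strategyproof mechanism that is not claimed to be efficient;
- **(b)** $1+\ln N$, by a deterministic polynomial-time algorithm that outputs the lottery explicitly;
- **(c)** $\ln N+\ln\ln N+O(1)$, by a strategyproof randomized polynomial-time mechanism.

**Corollary 3.** $f(m)=m\ln m-\Theta(m(\ln\ln m)^2)$.

We do not determine the constant in the second-order term. The polynomial-time algorithms match the leading term only.

### Standard facts

We use two classical facts.

- A fractional bipartite matching can be decomposed, in polynomial time, into a lottery over matchings contained in its support (Birkhoff–von Neumann).
- With strict preferences, worker-proposing deferred acceptance (DA) returns the worker-optimal stable matching [4] and is strategyproof for workers [5].

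## 2. Reduction to a counting problem

A *system* is a bipartite graph between workers and jobs in which each job strictly orders its neighbours. A matching in a system is *closed* if, whenever a job $a$ is matched to $w'$, every neighbour $w\succ_aw'$ of $a$ is also matched. A system is *covered* if every worker is matched in some closed matching. Define
$$r(N)=\max\{n/K:\ \text{some covered system has }1\le n\le N\text{ workers and }K\text{ jobs}\}.$$
Clearly $r(N)\ge1$.

**Lemma 4.** Every instance with $N$ workers has $R_{\mathcal I}\le r(N)$. Some instance with $N$ workers has $R_{\mathcal M}\ge r(N)$.

*Proof.* Let $E^*$ be the set of pairs $(w,a)$ that lie in some stable matching and satisfy $U(w,a)=U^*(w)$. Let $S$ be a nonempty set of workers with positive shares, and let $\Gamma(S)$ be its neighbourhood in $E^*$. Consider the system that $E^*$ induces on $S\cup\Gamma(S)$.

The edges of a stable matching $\mu$ that lie in this system form a closed matching. Indeed, suppose $(w',a)\in\mu$, the pair $(w,a)$ is an edge of the system, and $w\succ_aw'$. Stability gives $U(w,\mu(w))\ge U(w,a)=U^*(w)$, so $(w,\mu(w))$ is an edge of the system.

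The system is therefore covered, and $|\Gamma(S)|\ge|S|/r(N)$. By max-flow min-cut, $E^*$ carries a fractional matching in which every worker with positive share has weight exactly $1/r(N)$. Decomposing it gives a lottery in which each worker has expected utility exactly $U^*(w)/r(N)$.

Every matching contained in $E^*$ is internally stable. To see this, let $(w,a),(w',a')\in E^*$ with $w\succ_{a'}w'$. A stable matching containing $(w',a')$ gives $w$ utility at least $U(w,a')$. Hence $U(w,a')\le U^*(w)=U(w,a)$.

Conversely, take a covered system with $n\le N$ workers and $K$ jobs. Give utility $1$ to edges and $0$ to non-edges, and extend the priorities to all workers. If $(w,a)$ blocks a closed matching, then $w$ is an unmatched neighbour of $a$, so $a$ is unmatched by closedness. Matching $a$ to its best unmatched neighbour keeps the matching closed. Thus every closed matching extends to a stable one, and all $n$ workers have share $1$.

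Every matching has total utility at most $K$, so $R_{\mathcal M}\ge n/K$. Adding $N-n$ workers, each with a private job, preserves this bound. ∎

## 3. The lower bound

**Proposition 5.** For every sufficiently large $K$, there is a covered system with $K$ jobs and a common priority order whose number $n$ of workers satisfies
$$K\bigl(\ln K-O((\ln\ln K)^2)\bigr)\le n\le K(\log_2K)^2 .$$

Taking $K=\lfloor N/(\log_2N)^2\rfloor$ gives the lower bound in Theorem 1.

The jobs will simulate a random population process. The simulation is accurate as long as the process has far fewer than $K$ likely states. This holds because ancestral lines merge quickly, as in Kingman's coalescent [6].

### 3.1 A population process

Put
$$\ell=\lfloor\log_2K\rfloor,\qquad G=\ell-\lceil100\ln\ell\rceil,\qquad q_g=\Bigl\lfloor\frac{\ell-g}{100\ln\ell}\Bigr\rfloor\quad(0\le g\le G).$$
The $q_g$ are positive and nonincreasing. A *word of generation $g$* is an element of $[q_0]\times\{0,1\}^g$, that is, a root followed by $g$ bits. Its two children are obtained by appending a bit.

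The population starts as the $q_0$ words of generation $0$. In phase $g=0,\dots,G-1$, replace the $q_g$ current words by their $2q_g$ children. Then delete uniformly random words, one at a time, until $q_{g+1}$ remain.

*Step $(g,m)$*, for $q_{g+1}<m\le2q_g$, is the deletion in phase $g$ from a population of size $m$. Let $C_{g,m}$ be the population just before this step. We always have $m\le\ell$, and there are at most $\ell^2$ steps.

Let $h$ be the sum of $1/m$ over all steps. For $q\ge1$,
$$\sum_{m=q+1}^{2q}\frac1m\ge\ln\frac{2q+1}{q+1}\ge\ln2-\frac1{2q+1}.$$
Since $2q_g+1\ge(\ell-g)/(100\ln\ell)$, it follows that
$$h\ge G\ln2-100(\ln\ell)^2=\ln K-O((\ln\ln K)^2).\tag{1}$$

**Lemma 6.** For each step $(g,m)$ there is a family $\mathcal F$ of at most $K\ell^{-5}$ populations such that $\Pr[C_{g,m}\notin\mathcal F]\le\ell^{-4}$.

*Proof.* For a set of $m$ words of generation $g+1$, let $A_j$ be the number of its distinct prefixes of generation $j$. Then $1\le A_0\le\dots\le A_{g+1}=m$. Put
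$$Y=\sum_{j=0}^g\frac{A_{j+1}-1}{4q_j},$$
and let $\mathcal F$ consist of the sets with $Y\le5\ln\ell$.

*The probability bound.* Realize the process as follows. At the start of phase $j$ the words are numbered $1,\dots,q_j$, so their children are labelled by $[q_j]\times\{0,1\}$. Choose an independent uniform ordering $\pi_j$ of these labels. Delete from the end of $\pi_j$, and number the survivors by their positions.

The positions in $\pi_j$ of the generation-$(j+1)$ prefixes of $C_{g,m}$ are determined by $\pi_{j+1},\dots,\pi_g$. Conditionally on these later orderings, the labels of those prefixes form a uniformly random subset of size $A_{j+1}$. Now $A_j$ equals $A_{j+1}$ minus the number of sibling pairs in this subset. Therefore
$$\mathbb E[A_j\mid\pi_{j+1},\dots,\pi_g]=A_{j+1}-\frac{\binom{A_{j+1}}2}{2q_j-1}\le A_{j+1}\exp\Bigl(-\frac{A_{j+1}-1}{4q_j}\Bigr).$$
Applying this for $j=0,1,\dots,g$ in turn gives $\mathbb E[A_0e^Y]\le m\le\ell$. Markov's inequality gives $\Pr[Y>5\ln\ell]\le\ell^{-4}$.

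*The size bound.* Let $d=\ell-g\ge100\ln\ell$. Every member of $\mathcal F$ satisfies
$$\sum_{j=0}^g\frac{A_{j+1}-1}{\ell-j}\le\frac15 .$$
If $A_{j+1}\ge2$ for some $j\le g-d$, then by monotonicity this sum would be at least $\sum_{i=d}^{2d}1/i>1/2$. So all nonzero terms have $\ell-j<2d$, and
$$A_1+\dots+A_{g+1}\le g+1+2d/5 .$$

Encode a member of $\mathcal F$ by listing its words in lexicographic order. For each word, record its root and the number of initial bits it shares with the previous word. Record $0$ for this number if the word is the first with its root. There are at most $\ell^{2m}\le\ell^{4q_g}\le e^{d/25}\le2^{d/10}$ possible records.

Then write out the unshared bits of all the words. Their number is determined by the records. It equals $A_1+\dots+A_{g+1}$, because each such bit completes one new prefix. Hence
$$|\mathcal F|\le2^{g+1+d/2}=2^{\ell+1-d/2}\le2K\ell^{-34}\le K\ell^{-5}.\qquad∎$$

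### 3.2 Proof of Proposition 5

Each of the $K$ jobs carries a population. Initially all jobs are active and carry the initial population. At the start of each phase, every active job replaces its words by their children.

At step $(g,m)$, do the following for each population $C$.

1. Split the active jobs carrying $C$ into groups of size $m$. Permanently retire the fewer than $m$ jobs left over.
2. For each group, create a new worker adjacent to exactly the jobs of that group.
3. In each group, let the $m$ jobs delete the $m$ different words of $C$, one word per job, each from its own population.

All jobs, including retired ones, remain in the system. Workers created earlier have higher priority.

*The system is covered.* Fix a word $\omega$ of generation $G$. Match $a$ to $w$ if $a$ deleted a prefix of $\omega$ while in the group of $w$.

A job's population contains exactly one prefix of $\omega$ until the job deletes one, and none afterwards. So each job has at most one partner. A worker has exactly one partner if her group's population contained a prefix of $\omega$, and none otherwise. Thus we have a matching.

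Suppose $a$ is matched to $w'$ and $w$ is an earlier neighbour of $a$. When $w$ was created, the population of $a$ still contained a prefix of $\omega$, so $w$ is matched. Hence the matching is closed. Every worker is matched for some $\omega$, because her group's population is nonempty.

*Counting workers.* At step $(g,m)$, at most $K\Pr[C_{g,m}=C]$ active jobs carry $C$. This follows by induction, since each of the $m$ possible deletions is made by at most a $1/m$ fraction of the jobs carrying $C$.

By Lemma 6, at most $m|\mathcal F|+K\ell^{-4}\le2K\ell^{-4}$ jobs retire at any step. So at least $K(1-2\ell^{-2})$ jobs stay active throughout. Step $(g,m)$ therefore creates between $K(1-2\ell^{-2})/m$ and $K/m$ workers. Since $h\le\ell^2$,
$$K(h-2)\le n\le K\ell^2 .$$
Now apply (1). ∎

## 4. The upper bound

Fix a covered system with $n\le N$ workers and $K$ jobs, where $N$ is large. Put $L=\ln N$ and $R=n/K$. We may assume $K\le N$.

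We first show that $R\le L+1-D$, where $D$ is the total slack in a family of set inclusions. We then use a potential function to prove $D=\Omega((\ln L)^2)$. The potential is at most $L$, but it would grow beyond $L$ if the slack were too small.

### 4.1 Nested sets and slack

Choose a distribution on closed matchings that maximizes the Nash welfare $\sum_w\ln\Pr[w\text{ is matched}]$. The maximum is finite because the system is covered. Let $(\Omega,P)$ be the product of this distribution, restricted to its support, with the uniform distribution on $(0,1]$. Each point of $\Omega$ specifies a closed matching. Let $S_w\subseteq\Omega$ be the event that $w$ is matched.

At the optimum, the derivative in the direction of any single closed matching is nonpositive. This says that
$$\sum_{w:\,x\in S_w}\frac1{P(S_w)}\le n\qquad\text{for every }x\in\Omega.\tag{2}$$
In particular, $P(S_w)\ge1/N$ for every $w$.

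For each job $a$, order the matchings in the support by the priority of $a$'s partner, lowest first. Put those in which $a$ is unmatched last. Laying them out along $(0,1]$ in this order gives a measure-preserving bijection $\xi_a:(0,1]\to\Omega$. For $v\ge0$, define
$$T_a(v)=\xi_a\bigl((0,e^{-v}]\bigr),\qquad y_a(v)=\xi_a(e^{-v}).$$
The sets $T_a(v)$ decrease with $v$ and have measure $e^{-v}$.

If $a$ has a partner $w=w_a(v)$ at the point $y_a(v)$, then closedness gives
$$T_a(v)\subseteq S_w .$$
In this case put $\eta_a(v)=e^{-v}/P(S_w)\in(0,1]$. Otherwise put $\eta_a(v)=0$.

At each point of $S_w$, worker $w$ has exactly one partner. So for any bounded measurable functions $\phi_w$ on $\Omega$, the substitution $u=e^{-v}$ gives
$$\sum_a\int_0^\infty\eta_a(v)\,\phi_{w_a(v)}(y_a(v))\,dv=\sum_w\frac1{P(S_w)}\int_{S_w}\phi_w\,dP.\tag{3}$$
Here and below, terms with $\eta_a(v)=0$ are read as zero.

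Define the slack by
$$\delta(v)=\frac1K\sum_a(1-\eta_a(v)),\qquad D=\int_0^L\delta(v)\,dv .$$
Taking $\phi_w=1$ in (3), and using $\eta_a(v)\le e^{L-v}$ for $v\ge L$, gives
$$R=\int_0^\infty(1-\delta(v))\,dv\le L+1-D.\tag{4}$$
The upper bound in Theorem 1 therefore follows from the next proposition.

**Proposition 7.** Let $J=\lfloor\frac18\log_2L\rfloor$. If $N$ is sufficiently large, then $D\ge J^2/3024$.

### 4.2 The potential

For $s\ge0$, let $\mathbb E_s$ denote expectation in the following experiment. Choose a uniform job $a$ and a uniform $u\in[0,1]$. Then draw $X_1,\dots,X_k$ independently from $P(\cdot\mid T_a(s+u))$.

For $\lambda\in[0,\infty)^k$ and $x\in\Omega^k$, put
$$Z_{s,\lambda}(x)=\frac1K\sum_b\exp\Bigl(-\sum_{i:\,x_i\notin T_b(s)}\lambda_i\Bigr),\qquad F(s,\lambda)=\mathbb E_s[-\ln Z_{s,\lambda}(X)],$$
where $b$ ranges over jobs. We use three immediate properties.

- $F(s,\lambda)\le\ln K\le L$, because the term $b=a$ equals $1$.
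- Appending zero coordinates to $\lambda$ does not change $F$.
- Changing $x_i$ changes $-\ln Z_{s,\lambda}(x)$ by at most $\lambda_i$.

Write $\lambda+t$ for the vector obtained by adding $t$ to every coordinate.

**Lemma 8.** For $t\ge0$, $\ \mathbb E_s[-\ln Z_{s+t,\lambda+t}(X)]\ge F(s,\lambda)+k(t-2)$.

*Proof.* For $I\subseteq[k]$, let $p_s(x_I)$ be the fraction of jobs $b$ such that $x_i\in T_b(s)$ for all $i\in I$. Then $\int p_s(x_I)\,dP^I=e^{-s|I|}$. In the experiment defining $\mathbb E_s$, the density of $X_I$ with respect to $P^I$ is at most $e^{(s+1)|I|}p_s(x_I)$. Consequently
$$\mathbb E_s\frac{p_{s+t}(X_I)}{p_s(X_I)}\le e^{(1-t)|I|}.$$

Write $\lambda(I^c)=\sum_{i\notin I}\lambda_i$. For every $I$ we have $Z_{s,\lambda}(x)\ge p_s(x_I)e^{-\lambda(I^c)}$. Also,
$$Z_{s+t,\lambda+t}(x)\le\sum_Ip_{s+t}(x_I)\,e^{-\lambda(I^c)-t(k-|I|)} .$$
Hence
$$\mathbb E_s\frac{Z_{s+t,\lambda+t}(X)}{Z_{s,\lambda}(X)}\le\sum_Ie^{-t(k-|I|)}e^{(1-t)|I|}=e^{-tk}(1+e)^k .$$
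Apply Jensen's inequality and $\ln(1+e)<2$. ∎

The next lemma shows that the law of $X$ changes slowly where the slack is small. Define
$$\Lambda(\lambda)=\sum_{i=1}^k\sum_{j=1}^k\min(\lambda_i,\lambda_j).$$

**Lemma 9.** Let $g:\Omega^k\to\mathbb R$ be bounded and measurable. Suppose that changing coordinate $i$ changes $g$ by at most $\lambda_i$. Then, for $t\ge1$,
$$|\mathbb E_{s+t}g-\mathbb E_sg|\le\Lambda(\lambda)\Bigl(4\int_s^{s+3t}\delta(v)\,dv+e^{-t}\Bigr).$$

*Proof.* Write $\Lambda=\Lambda(\lambda)$. Let $x^{i\to y}$ be $x$ with coordinate $i$ replaced by $y$. For a set $T$ of positive measure, define
$$\psi(T,y)=\sum_{i=1}^k\mathbb E_{X\sim P(\cdot\mid T)^k}\bigl[g(X)-g(X^{i\to y})\bigr].$$
Then
$$|\psi(T,y)|\le\sum_i\lambda_i\le\Lambda,\qquad\int_T\psi(T,y)\,dP(y)=0.\tag{5}$$

If $T\subseteq S$ and $P(T)=\eta P(S)$, then
$$|\psi(T,y)-\psi(S,y)|\le2\Lambda(1-\eta).\tag{6}$$
To see this, couple the two samples so that each coordinate differs with probability at most $1-\eta$. Changing $x_j$ changes $g(x)-g(x^{i\to y})$ by at most $2\min(\lambda_i,\lambda_j)$. Summing over $i$ and $j$ gives (6).

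The mean of $g$ on $T_a(v)^k$ is
$$\Phi_a(v)=e^{kv}\int_{(0,e^{-v}]^k}g(\xi_a(u_1),\dots,\xi_a(u_k))\,du .$$
Split this integral according to which $u_i$ is largest. Fubini's theorem then shows that $\Phi_a$ is locally absolutely continuous, with $\Phi_a'(v)=\psi(T_a(v),y_a(v))$ almost everywhere. Thus
$$\mathbb E_{s+t}g-\mathbb E_sg=\frac1K\sum_a\int_0^\infty\chi(v)\,\psi(T_a(v),y_a(v))\,dv,\tag{7}$$
where $\chi(v)$ is the length of $\{u\in[0,1]:s+u\le v\le s+t+u\}$. The function $\chi$ takes values in $[0,1]$, is $1$-Lipschitz, and vanishes outside $[s,s+t+1]$.

Apply (3) with $\phi_w(y)=\chi(-\ln P(S_w))\,\psi(S_w,y)$. Its right side is zero by (5). We may therefore replace the integrand in (7) by
$$\varepsilon_a(v)=\chi(v)\psi(T,y)-\eta\,\chi(z)\psi(S,y),$$
where $T=T_a(v)$, $y=y_a(v)$, $\eta=\eta_a(v)$, $S=S_{w_a(v)}$, and $z=-\ln P(S)=v+\ln\eta\le v$. We bound $\varepsilon_a$ on three ranges.

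*For $v<s$*, both terms vanish.

*For $s\le v\le s+3t$*, the bounds (5) and (6) give
$$|\varepsilon_a(v)|\le(1-\eta)\Lambda+\eta|\chi(v)-\chi(z)|\Lambda+2(1-\eta)\Lambda\le4\Lambda(1-\eta).$$
The last step uses $\eta\ln(1/\eta)\le1-\eta$. The resulting bound also holds when $\eta=0$.

*For $v>s+3t$*, the first term vanishes. The second vanishes unless $z\le s+t+1$. So $|\varepsilon_a(v)|\le\Lambda e^{s+t+1-v}$, whose integral over this range is $\Lambda e^{1-2t}\le\Lambda e^{-t}$.

Integrating and averaging over $a$ proves the lemma. ∎

Apply Lemma 9 to $g=-\ln Z_{s+t,\lambda+t}$ and combine it with Lemma 8. For $t\ge1$ we obtain
$$F(s+t,\lambda+t)\ge F(s,\lambda)+k(t-2)-\Lambda(\lambda+t)\Bigl(4\int_s^{s+3t}\delta(v)\,dv+e^{-t}\Bigr).\tag{8}$$

We also need a starting value. Let $(L)$ be the vector whose only coordinate is $L$.

**Lemma 10.** Suppose $D\le J^2$ and $L^{3/4}\le B\le L/4$. If $N$ is sufficiently large, the average of $F(s,(L))$ over $s\in[L-4B,L-3B]$ is at least $L-5B$.

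*Proof.* Fix $s\in[0,L]$ and $x\in\Omega$. Each job $a$ with $x\in T_a(s)$ has $x=y_a(v)$ for a unique $v\ge s$. Call this job *good* for $x$ if $\eta_a(v)\ge1/2$, and *bad* otherwise.

The good jobs have distinct partners $w$ at $x$, each with $P(S_w)\le2e^{-s}$. By (2), there are at most $2ne^{-s}$ good jobs. Let $b_s(x)$ be the number of bad jobs divided by $K$. Then $p_s(x)\le2Re^{-s}+b_s(x)$. At most a $2\delta(v)$ fraction of jobs have $\eta_a(v)<1/2$, so
$$\int b_s\,dP\le2\int_s^\infty e^{-v}\delta(v)\,dv .$$

On the set $H=\{x:p_s(x)>4Re^{-s}\}$ we have $p_s\le2b_s$. The density of $X_1$ is at most $e^{s+1}p_s$. Hence the probability that $X_1\in H$ is at most
$$\beta(s):=4e\int_s^\infty e^{s-v}\delta(v)\,dv .$$
Outside $H$ we have $Z_{s,(L)}\le p_s+e^{-L}\le(4R+1)e^{-s}$. Everywhere we have $Z_{s,(L)}\le1$. Therefore
$$F(s,(L))\ge s-\ln(4R+1)-L\beta(s).$$

Fubini's theorem gives $\int_0^L\beta(s)\,ds\le4e(D+1)$, and (4) gives $R\le L+1$. The average in question is thus at least
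$$L-4B-\ln(4L+5)-4eL(J^2+1)/B .$$
Since $B\ge L^{3/4}$, this is at least $L-5B$ for large $N$. ∎

### 4.3 Proof of Proposition 7

We may assume $D\le J^2$. Fix $B\in[L^{3/4},L/4]$ and put $D_B=\int_{L-4B}^{L-B}\delta(v)\,dv$. We will show that $D_B\ge J/3024$. All estimates are for large $N$, uniformly in $B$.

For $0\le j<J$, let $t_j=2^{2J-j}$, so that $L^{1/8}\le t_j\le L^{1/4}$. Choose a multiple $Q$ of $t_0$ with
$$20B/J\le Q\le21B/J .$$
Put $k_j=Q/t_j$. These are integers, and $k_{j+1}=2k_j$.

Start at a time $s_0\in[L-4B,L-3B]$ with the vector $(L)$. At stage $j=0,\dots,J-1$, pad the current vector with zeros to length $k_j$, add $t_j$ to every coordinate, and advance to time $s_{j+1}=s_j+t_j$.

Padding leaves $\Lambda$ unchanged, and the addition increases it by $k_j^2t_j=Qk_j$. So after stage $j$,
$$\Lambda=L+Q\sum_{i\le j}k_i\le3Qk_j ,$$
where we used $Qk_0=Q^2/t_0\ge L$. By (8), stage $j$ increases $F$ by at least
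$$k_j(t_j-2)-3Qk_je^{-t_j}-12Qk_j\int_{s_j}^{s_j+3t_j}\delta\ \ge\ \frac Q2-12Qk_j\int_{s_j}^{s_j+3t_j}\delta .$$
This inequality uses $t_j\ge L^{1/8}$ and $k_j\le L$.

Now average over $s_0$. Since $s_j+3t_j\le s_0+5t_0$, all the intervals of integration lie in $[L-4B,L-B]$. The average of the $j$-th integral is therefore at most $3t_jD_B/B$.

By Lemma 10, the average initial potential is at least $L-5B$. The final potential is at most $L$. Hence
$$J\Bigl(\frac Q2-\frac{36Q^2D_B}{B}\Bigr)\le5B\le\frac{JQ}4 .$$
It follows that $D_B\ge B/(144Q)\ge J/3024$.

Finally, take $B=L/4^i$ for $i=1,\dots,J$. These values lie in $[L^{3/4},L/4]$. The corresponding intervals $[L-4B,L-B]$ lie in $[0,L]$ and have disjoint interiors. Summing gives $D\ge J^2/3024$. ∎

This completes the proof of Theorem 1.

## 5. Mechanisms: proof of Theorem 2

### (a) The exact worst-case ratio

Use the lottery of Lemma 4. A truthful worker has expected utility exactly $U^*(w)/r(N)$. Under any report she is matched with probability at most $1/r(N)$. So it suffices to show that any job $a$ she can receive by misreporting has true utility $U(w,a)\le U^*(w)$.

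The pair $(w,a)$ lies in a matching $\mu$ that is stable for the reported instance. Break the other workers' ties in favour of their partners in $\mu$, and let $w$ list only $a$. Then $\mu$ is stable in this strict market, so DA gives $a$ to $w$.

By strategyproofness of DA, she gets utility at least $U(w,a)$ if she instead submits her true list, with ties broken arbitrarily. That outcome is stable in the true instance. Thus $U(w,a)\le U^*(w)$. ∎

### (b) A deterministic algorithm

Call a pair *acceptable* if it has positive utility. For a set $E$ of acceptable pairs, let $\mathcal P(E)$ be the polytope of fractional matchings $x$ supported on $E$ that satisfy
$$\sum_{b:\,U(w,b)\ge U(w,a)}x_{wb}\ \ge\sum_{w'\preceq_aw}x_{w'a}\qquad\text{for every acceptable }(w,a).\tag{9}$$
Every stable matching satisfies (9). A *witness* for $e\in E$ is a point $x\in\mathcal P(E)$ with $x_e=1$.

Start with all acceptable pairs, and repeatedly delete a pair that has no witness. This requires polynomially many linear programs. By induction, no edge of a stable matching is ever deleted.

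For the final set $E$, let $E'$ consist of each worker's pairs of highest utility in $E$. Every worker with positive share has a pair in $E'$, and each such pair gives her at least $U^*(w)$.

Every matching contained in $E'$ is internally stable. Indeed, let $(w,a),(w',a')\in E'$ with $w\succ_{a'}w'$. Applying (9) for $(w,a')$ to a witness for $(w',a')$ shows that $w$ has a pair in $E$ of utility at least $U(w,a')$. Hence $U(w,a)\ge U(w,a')$.

For each worker incident to $E'$, choose a witness for one of her pairs in $E'$. Let $x$ be the average of these witnesses. For these workers, put $s_w=\sum_{a:(w,a)\in E'}x_{wa}$, so that $s_w\ge1/N$.

Fix a job $a$ and list its $E'$-neighbours $w_1,w_2,\dots$ in increasing priority. Put $u_i=\sum_{j\le i}x_{w_ja}\le1$. By (9), $s_{w_i}\ge u_i$. Therefore
$$\sum_i\frac{x_{w_ia}}{s_{w_i}}\le\sum_i\frac{u_i-u_{i-1}}{\max(u_i,1/N)}\le\int_0^1\frac{du}{\max(u,1/N)}=1+\ln N .$$
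So the weights $x_{wa}/(s_w(1+\ln N))$ on $E'$ form a fractional matching. Each worker incident to $E'$ has weight $1/(1+\ln N)$ in it. Decomposing it gives the required lottery. ∎

### (c) An efficient strategyproof mechanism

We modify the job-duplication algorithm of [1] by breaking ties independently at random in each layer. This use of independent rankings comes from the load-balancing algorithm of Azar, Naor and Rom [7].

Let $N\ge3$ and $m=\lceil\ln N+\ln\ln N\rceil$.

1. Create $m$ layers, each containing one copy of every job with its original priorities.
2. Order all copies by layer, using an independent uniformly random order within each layer.
3. Let each worker rank her acceptable copies by utility, breaking ties by this order. Run DA to obtain a matching $\nu$.
4. Output the restriction of $\nu$ to a uniformly random layer.

An internal blocking pair of the output would block $\nu$, so the output is internally stable. For fixed orders, the expected utility of $w$ is $U(w,\nu(w))/m$. Strategyproofness therefore follows from that of DA.

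**Claim.** For each stable matching $\mu$, with probability at least $1-Ne^{-m}$, every worker satisfies $U(w,\nu(w))\ge U(w,\mu(w))$.

Applying the claim to a best stable matching of each worker bounds the ratio by
$$\frac{m}{1-1/\ln N}=\ln N+\ln\ln N+O(1).$$

*Proof of the claim.* Call $w$ *eligible* for $a$ if both are matched in $\mu$, $w\succeq_a\mu(a)$, and $U(w,a)=U(w,\mu(w))$. For the analysis, build a matching $\nu'$ by processing the copies in the order of step 2. Each copy takes its highest-priority eligible worker who has not yet been taken, if there is one.

*Each layer takes, in expectation, at least a $1-1/e$ fraction of the remaining $\mu$-matched workers.* This is the RANKING bound of Karp, Vazirani and Vazirani [8]. We include the argument of Devanur, Jain and Kleinberg [9].

Generate the layer's order from independent uniform arrival times $y_a\in[0,1]$. When $a$ takes $w$, credit $e^{y_a-1}$ to $a$ and $1-e^{y_a-1}$ to $w$. Fix a remaining worker $w$, the job $a=\mu(w)$, and all arrival times other than $y_a$. Let $\theta$ be the time at which $w$ is taken when $a$ is absent, with $\theta=1$ if she is not taken.

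By induction over arrivals, inserting $a$ can only shrink the set of available workers at each time. So $w$ receives credit at least $1-e^{\theta-1}$. If $y_a<\theta$, then $w$ is available and eligible when $a$ arrives, so $a$ takes someone. The expected total credit of $w$ and $a$ is thus at least
$$1-e^{\theta-1}+\int_0^\theta e^{y-1}\,dy=1-1/e .$$
Summing over the disjoint pairs $(w,\mu(w))$ proves the assertion.

After $m$ layers, the expected number of $\mu$-matched workers not taken is at most $Ne^{-m}$. So with probability at least $1-Ne^{-m}$ all of them are taken. Assume this happens.

*In DA, no worker is rejected by her partner in $\nu'$.* Suppose otherwise, and consider the first such rejection. Say that $w'$ is rejected by $c=\nu'(w')$, a copy of $a$, in favour of $w$. Then $w\succ_aw'\succeq_a\mu(a)$. Stability of $\mu$ gives $U(w,\mu(w))\ge U(w,a)>0$. So $w$ is matched in $\mu$, and hence in $\nu'$, with the same utility.

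She has not yet been rejected by $\nu'(w)$, so she ranks $c$ above $\nu'(w)$. It follows that $U(w,a)=U(w,\mu(w))$ and that $c$ precedes $\nu'(w)$ in the order of step 2. Then $w$ was eligible and available when $c$ took $w'$, which contradicts $w\succ_aw'$.

Hence every worker weakly prefers $\nu$ to $\nu'$, which proves the claim. ∎

## 6. House allocation: proof of Corollary 3

Regard applicants as jobs and houses as workers. Call a house *reachable* if some Pareto optimal matching uses it.

For the upper bound, form the complete bipartite system on the $m$ applicants and the $n$ reachable houses. A Pareto optimal matching is closed, because no applicant prefers an unassigned house to her own. So the system is covered. By [2], $n\le N:=\lceil m(1+\ln m)\rceil$. Theorem 1 gives
$$n/m\le r(N)\le\ln m-\Omega((\ln\ln m)^2).$$

For the lower bound, take the system of Proposition 5 with $K=m$. Each applicant lists her neighbours in priority order, then a new private house, then all other houses.

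By the proof of Lemma 4, each original house is matched in some stable matching of the associated $0/1$ instance. Complete this matching by giving unmatched applicants their private houses. By stability, no applicant prefers an unassigned house to her own. A Pareto optimal matching that weakly dominates this one can therefore use only the same $m$ houses, and so uses all of them.

Thus every original house is reachable, and $f(m)\ge m\ln m-O(m(\ln\ln m)^2)$. ∎
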